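# Limit laws for partial match queries in squarish $k$-d trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** A squarish $k$-d tree always cuts a cell across its longest side. Devroye, Jabbour and Zamora-Cura showed that, for $n$ uniform points in dimension $d$, a random partial match query with $m$ unspecified coordinates has expected cost of order $n^{m/d}$.

We show that the cost of every fixed query, divided by $n^{m/d}$, converges almost surely and in mean to a constant that does not depend on the query. This confirms for squarish trees the form of the expected cost proposed by Duch, Lau and Martínez. We also determine the fluctuations in every dimension. For $m=1$ they are Gaussian, of order $n^{1/(2d)}\sqrt{\log n}$. For $m\ge2$ they are stable of index $1+1/m$, of order $n^{m^2/(d(m+1))}$.

## 1. Introduction and results

The $k$-d tree of Bentley [1] is a binary search tree for multidimensional data. We consider data in $[0,1]^d$ with $d\ge2$. Each node carries a box, called its *cell*, and the cell of the root is the whole cube. Points are inserted one at a time. A new point falls into the cell of an external node, is stored there, and cuts that cell in two by an axis-parallel hyperplane through the point. In the standard tree the direction of the cut cycles with the depth. In the *squarish* tree of Devroye, Jabbour and Zamora-Cura [6] the hyperplane is orthogonal to the longest side of the cell, with ties broken by a fixed order of the coordinates.

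A *partial match query* specifies $s$ coordinates, $1\le s\le d-1$, and asks for all stored points with these values. The other $m:=d-s$ coordinates are called *free*. Since the order used for ties is arbitrary, we may assume that the first $s$ coordinates are specified, with values $x\in(0,1)^s$. The search visits the internal nodes whose cells meet the flat $\{x\}\times[0,1]^m$. We denote their number by $C_n(x)$, where the tree is squarish and is built from the first $n$ terms of an i.i.d. uniform sequence.

For standard trees these costs are well studied. Flajolet and Puech [9] showed that the expected cost of a uniformly random query has order $n^\beta$ with $\beta>m/d$; see Chern and Hwang [4] for the constants. Fixed queries were analysed by Curien and Joseph [5] for quadtrees. Broutin, Neininger and Sulzbach [3] proved for quadtrees and standard 2-d trees that the normalized cost has a nondegenerate random limit, whose law depends on $x$.

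Much less is known for squarish trees. By [6], the expected cost of a random query is $\Theta(n^{m/d})$, as in a perfectly balanced tree. Duch, Lau and Martínez [8] found that in several structures the expected cost of a fixed query is proportional to $\prod_i(x_i(1-x_i))^{\beta/2}n^\beta$. Their experiments indicated that squarish trees do not follow this pattern. They conjectured that the expected cost takes either this form or that of perfectly balanced structures, in which the leading term does not depend on $x$. As a statement about all structures this dichotomy is false [7]. For squarish trees it has, to our knowledge, remained open, and neither the existence of a leading constant nor a limit law has been established. The present paper answers these questions.

To describe the limits we follow the cells that contain a given point, beginning with a single coordinate. Take a Poisson process of unit intensity on $\mathbb R\times(0,\infty)$ and call the second component of a point its mark. Let $a^-\in[0,\infty]$ and $a^+\in(0,\infty]$. For $\theta>0$ let $A^-(\theta)$ be the minimum of $a^-$ and the distance from $0$ to the nearest point on its left with mark at most $\theta$. Define $A^+(\theta)$ in the same way on the right. The distinct intervals $(-A^-(\theta),A^+(\theta))$ form a nested sequence, the *interval chain* from $(a^-,a^+)$. Each interval arises from its predecessor by a uniform cut. If $a^-+a^+=\infty$, the chain has no first element. We write $I(\lambda)$ for its largest interval of length less than $\lambda$.

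Now take $d$ independent chains, the first from $(z,\infty)$ and the others from $(\infty,\infty)$. The distinct boxes $I_1(\lambda)\times\dots\times I_d(\lambda)$, $\lambda>0$, form a nested sequence in which the longest side is cut at every step. For a box $R$ let $|R|$ be its volume and $v(R)$ the product of its $m$ free sides. With independent standard exponential variables $\xi_R$, put

$$
T_R:=\sum_{R'\supseteq R}\frac{\xi_{R'}}{|R'|},\qquad
\Gamma(z):=\mathbb E\sum_R\frac{\mathbf 1\{T_R\le1\}}{v(R)},\qquad z\in[0,\infty],
\tag{1}
$$

where the sums run over this sequence. Informally, $\Gamma(z)$ is the cost per unit volume of the flat when the data have unit density in a half-space and the flat is at distance $z$ from the boundary. We set

$$
c:=\Gamma(\infty),\qquad g(z):=\Gamma(z)-c.
$$

Both depend only on $d$ and $s$.

### 1.1. Results

Our first result is a law of large numbers.

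**Theorem 1.1.** *We have $0<c<\infty$. For every $x\in(0,1)^s$, as $n\to\infty$,*

$$
\mathbb E\,C_n(x)=c\,n^{m/d}+O\big(n^{(m-1)/d}\log^2n\big),\qquad
\frac{C_n(x)}{n^{m/d}}\to c\quad\text{almost surely}.
$$

To state the fluctuations, let $g_\pm$ be the positive and negative parts of $g$, and put

$$
\alpha:=1+\frac1m,\qquad
\kappa:=\frac{4s}{m+1}\Big(\frac{2m}{2m+1}\Big)^m,\qquad
G_\pm:=\int_0^\infty g_\pm(z)^\alpha\,dz,\qquad G:=G_++G_-.
$$

**Theorem 1.2.** *We have $0<G<\infty$. Let $x\in(0,1)^s$.*

*(i) If $m=1$, then*

$$
\frac{C_n(x)-c\,n^{1/d}}{n^{1/(2d)}\sqrt{\log n}}\ \xrightarrow{d}\ \mathcal N\Big(0,\frac{\kappa G}{d}\Big).
$$

*(ii) If $m\ge2$, then*

$$
\frac{C_n(x)-c\,n^{m/d}}{n^{m^2/(d(m+1))}}\ \xrightarrow{d}\ Z,
$$

*where $Z$ has the centred $\alpha$-stable law given, with $f_\theta(y):=e^{\mathrm i\theta y}-1-\mathrm i\theta y$, by*

$$
\log\mathbb E e^{\mathrm i\theta Z}=\kappa\alpha\int_0^\infty\big(G_+f_\theta(y)+G_-f_\theta(-y)\big)\frac{dy}{y^{1+\alpha}}.
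\tag{2}
$$

For example, a query in the plane has Gaussian fluctuations of order $n^{1/4}\sqrt{\log n}$. In dimension three, a query with one specified coordinate has $3/2$-stable fluctuations of order $n^{4/9}$.

**Corollary 1.3.** *If $X$ is uniform on $(0,1)^s$ and independent of the data, then $\mathbb E\,C_n(X)\sim c\,n^{m/d}$, and Theorem 1.2 holds with $X$ in place of $x$.*

**Remark 1.4.** The scales have the following heuristic explanation. Enlarge the cube to side $\ell=n^{1/d}$. About $(\ell/\rho)^m$ cells of size $\rho$ meet the flat. Each is cut within bounded distance of the flat with probability of order $1/\rho$, and such a cut changes the cost by an amount of order $\rho^m$. The largest cells in which this happens have size $\ell^{m/(m+1)}$. For $m\ge2$ these few cuts dominate. For $m=1$ all smaller scales contribute equally, which produces the logarithm.

**Remark 1.5.** The constants $c$ and $G_\pm$ are given by (1). We have no closed form for them.

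## 2. Proofs

Section 2.1 collects facts on interval chains. In Section 2.2 we show that the expected cost of a large cell depends, up to a small error, only on its free volume and on those specified faces that are close to the query. Section 2.3 shows that $g$ does not vanish. In Section 2.4 the centred cost is approximated by an explicit martingale, whose limit law is found in Section 2.5. Section 2.6 completes the proofs.

We use Poissonization and a tagged cell, as is customary for fragmentations [2]. Curien and Joseph [5] introduced this point of view for partial match queries.

Throughout,

$$
\eta:=\frac1{4d},\qquad \varphi(z):=(1+z)^{\eta-1}.
$$

The letter $C$ denotes constants that depend on $d$ and $s$. From Section 2.4 on, they may also depend on $x$ and on the argument $\theta$ of a characteristic function.

### 2.1. Interval chains

In a free coordinate only lengths matter. The *free chain* from $b\in(0,\infty]$ consists of $b$, if it is finite, and of the points in $(0,b)$ of a Poisson process with intensity $2\,d\lambda/\lambda$. For it, $|I(\lambda)|$ means the largest element less than $\lambda$. For an interval chain we put $b:=a^-+a^+$. For both kinds of chain, $N(\lambda)$ denotes the number of elements with length in $[\lambda,2\lambda)$.

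Two sets of parameters *agree up to $\lambda$* if they become equal when each entry is replaced by its minimum with $\lambda$.

**Lemma 2.1.**

*(i) Two chains of the same kind whose parameters agree up to $\lambda$ can be coupled so that their elements of length less than $\lambda$ coincide.*

*(ii) If the origin is placed uniformly in an interval of length $b$, the lengths of the interval chain form a free chain from $b$. The lengths of the chain from $(\infty,\infty)$ form a free chain from $\infty$. In the latter, $|I(\lambda)|/\lambda$ has density $2t$ on $(0,1)$, and given this length the origin is uniform in $I(\lambda)$.*

*(iii) Every moment of $N(\lambda)$ is bounded, uniformly in $\lambda$ and in the parameters.*

*(iv) For $0<\varepsilon<1$ we have $\mathbb P(|I(\lambda)|\le\varepsilon(\lambda\wedge b))\le\varepsilon$. For a free chain this probability is at most $\varepsilon^2$.*

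*Proof.* For (i), use the same Poisson process for both chains. For interval chains, the quantities $A^\pm(\theta)\wedge\lambda$ then coincide for all $\theta$.

For (ii), a uniformly placed origin selects a piece with probability proportional to its length, and is again uniform in that piece. The successive length ratios are therefore independent with density $2t$. Their negative logarithms are exponential with rate $2$, which gives the first claim. Moreover, $I(\lambda)$ is the piece containing the origin when all pieces are cut until they are shorter than $\lambda$. Hence the origin is uniform in it. Let $b\to\infty$ and use (i) to obtain the remaining claims.

For free chains, (iii) and (iv) are immediate. For interval chains we may assume $b<\infty$, by (i). Each cut leaves at most $3/4$ of the interval with probability at least $1/2$, and three such cuts more than halve it. This proves (iii).

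In (iv) we may assume $b\ge\lambda$. Suppose an interval $(-A,B)$ with $A+B\ge\lambda$ is cut. For $w\le\lambda$, the new length is less than $w$ with probability

$$
p(w)=\frac{(w-A)_++(w-B)_+}{A+B}.
$$

We have $p(\varepsilon\lambda)\le\varepsilon p(\lambda)$. Sum this over the intervals of the chain of length at least $\lambda$. Exactly one of them is followed by an interval shorter than $\lambda$, which proves (iv). $\square$

### 2.2. The expected cost of a cell

We work in continuous time, with points arriving at rate one per unit volume. A cell $R$ born at time $\sigma_R$ is split at time $T_R=\sigma_R+\xi_R/|R|$, at a uniform position on its longest side. The holding variables $\xi_R$ and the relative positions of the cuts are independent. Let $F$ be the flat of the query and $\Lambda(R)$ the length of the longest side of $R$.

A *state* is a list

$$
\omega=\big((a_i^-,a_i^+)_{i\le s},\ (b_j)_{j>s}\big).
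$$

Its sides are $b_i=a_i^-+a_i^+$ for $i\le s$, together with the $b_j$. We only use *bounded* states, in which all entries are finite, and *unbounded* states, in which all free sides are infinite. A box $R$ meeting $F$ is identified with the state formed by its free sides and the distances from $F$ to its specified faces. We write $J_R$ for its cross-section in the specified coordinates, so that $|R|=v(R)|J_R|$.

The *cell chain* from $\omega$ is built from independent interval chains for $i\le s$ and free chains for $j>s$. At every step the longest side is replaced by its successor. The first cell with longest side less than $\lambda$ is

$$
R(\lambda):=I_1(\lambda)\times\dots\times I_d(\lambda).
$$

A cell has *scale $\lambda$* if $\Lambda(R)\in[\lambda,2\lambda)$. Every cell of scale $\lambda$ in the chain contains $R(\lambda)$. From now on $N(\lambda)$ denotes the number of these cells, so that

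$$
N(\lambda)=\sum_iN_i(\lambda)\le\prod_i(1+N_i(\lambda)).
$$

With $T_R$ as in (1), define

$$
u(\omega,t):=\mathbb E\sum_{R\text{ in chain}}\frac{\mathbf 1\{T_R\le t\}}{v(R)}.
$$

This is zero for $t\le0$.

Start the tree from a box $R_0$ and choose a uniform point of $F\cap R_0$. It lies in a given cell $R$ meeting $F$ with probability $v(R)/v(R_0)$. By Lemma 2.1(ii), the cells containing it form the cell chain from $R_0$. Hence

$$
\mathbb E\sum_{R\cap F\ne\emptyset}h(R)=v(R_0)\,\mathbb E\sum_{R\text{ in chain}}\frac{h(R)}{v(R)}.
\tag{3}
$$

Here $h\ge0$ may depend on the state of $R$, on its birth and split times, and on the position of its cut if that cut is in a specified direction. In particular, the expected cost at time $t$ is $v(R_0)u(R_0,t)$.

We need two moment bounds. By independence of the coordinates, Lemma 2.1(iii), (iv), and Hölder's inequality in each coordinate,

$$
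\mathbb E\frac{N(\lambda)}{v(R(\lambda))}\le C\prod_{j>s}(\lambda\wedge b_j)^{-1}.
\tag{4}
$$

Likewise, if $\lambda'\ge\lambda\ge1$ and all free sides are at least $\lambda$, then

$$
\mathbb E\Big[N(\lambda')\,|R(\lambda')|^{-1/2}\prod_{j>s}\big(1+|I_j(\lambda)|^{-1}\big)\Big]\le C\prod_{i=1}^d(\lambda'\wedge b_i)^{-1/2}.
\tag{5}
$$

For (5), use the Hölder exponents $(3,3/2)$ in a specified coordinate and $(7,7/2,7/4)$ in a free one.

The same estimate without the last factor shows that $\mathbb E\sum_{\Lambda(R)\ge\lambda}|R|^{-1/2}<\infty$ for unbounded states. Thus $T_R$ is finite and tends to zero as $\Lambda(R)\to\infty$. In particular, $c>0$.

**Lemma 2.2.**

*(i) For a box $R$ and $t,\sigma\ge0$,*

$$
u(R,t)\le t|J_R|,\qquad 0\le u(R,1)-u(R,1-\sigma)\le(\sigma\wedge1)\,u(R,1).
$$

*(ii) We have $u(\omega,1)\le C$ if $\omega$ is unbounded or a cube. For every box $R$,*

$$
u(R,1)\le C\log(2+\Lambda(R))\prod_{j>s}(1+b_j^{-1}).
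$$

*Proof.* Given the cell chain, the density of $T_{R'}$ at $t$ is $|R'|$ times the probability that $R'$ is alive at time $t$. So $\partial_tu(R,t)$ is the expected value of $|J_{R'}|$ for the cell $R'$ alive at time $t$. This is nonincreasing in $t$ and at most $|J_R|$. Thus $u(R,\cdot)$ is concave on $[0,\infty)$ and vanishes at $0$, which gives (i).

Given the cell chain, $\mathbb P(T_{R'}\le1)\le|R'|$. A cell with $\Lambda(R')<1$ therefore contributes at most $\Lambda(R')^s$ to $u(\omega,1)$. By Lemma 2.1(iii), these cells contribute at most $C$ in total. For the other cells, sum (4) over the scales $\lambda=1,2,4,\dots$ that do not exceed the longest side. This gives (ii). $\square$

The following comparison is the basis of the analysis.

**Lemma 2.3.** *Let $\lambda\ge1$, and let $\omega,\omega'$ agree up to $\lambda$. Assume that in both states all sides are at least $1$, and that all free sides and at least one specified side are at least $\lambda$. Let $\Lambda^*$ be the maximum of $\lambda$ and the longest sides of those of the two states that are bounded. Then*

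$$
|u(\omega,1)-u(\omega',1)|\le C\,\frac{\log^2(2+\Lambda^*)}{\lambda}.
$$

*Proof.* Let $S(\lambda)$ be the birth time of $R(\lambda)$. By the Markov property,

$$
u(\omega,1)=\mathbb E\sum_{\Lambda(R)\ge\lambda}\frac{\mathbf 1\{T_R\le1\}}{v(R)}+\mathbb E\,u\big(R(\lambda),1-S(\lambda)\big).
$$

By Lemma 2.1(i), $R(\lambda)$ has the same law for both states. It suffices to compare the right side with $\mathbb E\,u(R(\lambda),1)$.

Apply (4) at the scales $\lambda'=\lambda,2\lambda,4\lambda,\dots$. The first term is at most $C\lambda^{-m}$ for an unbounded state, and at most $C\lambda^{-m}\log(2+\Lambda^*)$ for a bounded one.

By Lemma 2.2(i), removing $S(\lambda)$ from the second term changes it by at most $\mathbb E[(S(\lambda)\wedge1)\,u(R(\lambda),1)]$. Now

$$
S(\lambda)\wedge1\le S(\lambda)^{1/2}\le\sum_{\Lambda(R)\ge\lambda}\xi_R^{1/2}|R|^{-1/2}.
$$

By Lemma 2.2(ii) and (5), the change is at most

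$$
C\log(2+\lambda)\sum_{\lambda'}\prod_{i=1}^d(\lambda'\wedge b_i)^{-1/2}.
$$

For a bounded state there are $O(\log(2+\Lambda^*))$ relevant scales, and each product is at most $1/\lambda$. For an unbounded state the product is at most $(\lambda\lambda')^{-1/2}$, and these bounds sum to $O(1/\lambda)$. $\square$

For a cross-section $J$, let $\gamma(J):=u(\omega,1)$, where $\omega$ is the unbounded state with specified part $J$. Let $a(J)$ be the smallest of the distances $a_i^\pm$. By Lemmas 2.2 and 2.3, $\gamma$ is bounded and

$$
|\gamma(J)-c|\le C\varphi(a(J)),\qquad |g(z)|\le C\varphi(z).
\tag{6}
$$

Consequently $c<\infty$ and $g\in L^p(0,\infty)$ for every $p>1/(1-\eta)$. Since $1/(1-\eta)<\alpha$, we have $G<\infty$.

**Lemma 2.4.** *Suppose all sides of $J$ are at least $1$, and $J'$ is obtained from $J$ by a cut at distance $z$ from the query. Then*

$$
|\gamma(J')-\gamma(J)-g(z)|\le C\varphi\big(z\vee a(J)\big).
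$$

*Proof.* Write $a=a(J)$. If $z\vee a<1$, use the boundedness of $\gamma$. So let $z\vee a\ge1$.

If $z\ge a$, then $J$ and $J'$ agree up to $z$, and the side that was cut has length at least $z$ in both. Lemma 2.3 gives $|\gamma(J')-\gamma(J)|\le C\varphi(z)$, and (6) bounds $g(z)$.

If $a>z$, then $J'$ agrees up to $a$ with the cross-section whose only finite distance is $z$. By symmetry, the value of $\gamma$ at that cross-section is $c+g(z)$. All sides of $J'$ are at least $a$. Hence $|\gamma(J')-c-g(z)|\le C\varphi(a)$ by Lemma 2.3, and (6) bounds $\gamma(J)-c$. $\square$

### 2.3. The boundary effect does not vanish

**Lemma 2.5.** *There are constants $0<c_1<c_2$ such that $c_1z\le g(z)-g(0)\le c_2z$ for all sufficiently small $z>0$. In particular, $G>0$.*

*Proof.* Place the boundary at $0$ in the first coordinate. Couple the chains defining $\Gamma(0)$ and $\Gamma(z)$ by using the same cuts of the half-line, the same chains in the other coordinates, and the same holding variables. The two cell chains coincide until a cut in the first coordinate falls at some $w\in(0,z)$. The cell $R$ being cut then has first side $(0,\Lambda)$, where $\Lambda=\Lambda(R)>z$. The chain for $z$ continues with the child $R'$ whose first side is $(w,\Lambda)$. The chain for $0$ continues with the child $R''$ whose first side is $(0,w)$.

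Let $\mathcal C$ be the set of cells in the chain for $0$ that are cut in the first coordinate. Given such a cell with $\Lambda>z$ and its split time, the cut falls in $(0,z)$ with probability $z/\Lambda$. Therefore

$$
\frac{g(z)-g(0)}z=\mathbb E\sum_{R\in\mathcal C,\ \Lambda(R)>z}\frac{u(R',1-T_R)-u(R'',1-T_R)}{\Lambda(R)},
\tag{7}
$$

where in each term $R'$ and $R''$ are formed with an independent uniform $w\in(0,z)$.

By Lemma 2.2, both values of $u$ are at most

$$
U(R):=\mathbf 1\{T_R\le1\}\min\Big\{\Lambda(R)^s,\ C\log(2+\Lambda(R))\prod_{j>s}\big(1+b_j(R)^{-1}\big)\Big\}.
$$

Moreover, $\mathbb E\sum_{R\in\mathcal C}U(R)/\Lambda(R)<\infty$. Indeed, a scale $\lambda\ge1$ contributes $O(\log(2+\lambda)/\lambda)$, by the argument for (4). A scale $\lambda<1$ contributes $O(\lambda^{s-1+d})$, because $\mathbb P(T_R\le1)\le|R|$ given the cell chain. This proves the upper bound in the lemma.

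Since $u(R'',1)\le z\Lambda(R)^{s-1}$, the subtracted part of (7) tends to zero as $z\downarrow0$, by dominated convergence. In $u(R',1-T_R)$ keep only the contribution of $R'$ itself. Fatou's lemma gives

$$
\liminf_{z\downarrow0}\frac{g(z)-g(0)}z\ge\mathbb E\sum_{R\in\mathcal C}\frac{1-e^{-|R|(1-T_R)_+}}{\Lambda(R)\,v(R)}.
$$

The right side is positive, because $T_R<1$ for all sufficiently large cells. This proves the lower bound.

Whether or not $g(0)=0$, it follows that $g$ is nonzero on some interval $(0,z_0)$. $\square$

### 2.4. A martingale approximation

Fix $x$ and put $\delta:=\min_i\min(x_i,1-x_i)$. Start from the cube $[0,\ell]^d$, where $\delta\ell\ge1$, with the query at $\ell x$. Let $D_\ell$ be the cost at time $1$. By scaling, $D_\ell$ is distributed as the cost in the unit cube with a Poisson$(\ell^d)$ number of points.

The initial state agrees up to $\delta\ell$ with the state whose entries are all infinite. So (3) and Lemma 2.3 give

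$$
\mathbb E D_\ell=c\,\ell^m+O(\ell^{m-1}\log^2\ell).
\tag{8}
$$

The normalization for the fluctuations will be

$$
\nu_\ell:=\begin{cases}\sqrt{\ell\log\ell},&m=1,\\ \ell^{m^2/(m+1)}=\ell^{m-1+1/(m+1)},&m\ge2.\end{cases}
$$

We record some estimates for the cell chain from this cube. For $\lambda\le\ell$, let $\underline b$ be the shortest side of $R(\lambda)$, and let $\underline a:=a(J_{R(\lambda)})$. We have $I_i(\lambda)\supseteq I_i(\delta\lambda)$, and the latter has the law described in Lemma 2.1(ii). Hence, for all $w>0$,

$$
\mathbb P(\underline b\le w)\le Cw^2/\lambda^2,\qquad \mathbb P(\underline a\le w)\le Cw/\lambda.
\tag{9}
$$

In particular, the argument for (4) now applies in all coordinates and gives $\mathbb E[N(\lambda)/|R(\lambda)|]\le C\lambda^{-d}$. Summing over scales, we obtain

$$
\mathbb E S(\lambda)\le C\lambda^{-d}\le C\lambda^{-2},\qquad 1\le\lambda\le\ell.
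\tag{10}
$$

By Hölder's inequality and Lemma 2.1(iii), every random variable $0\le X\le1$ satisfies

$$
\mathbb E[N(\lambda)X]\le C(\mathbb EX)^{1-\eta}.
\tag{11}
$$

Call a cell meeting $F$ *large* if its longest side is at least $1$, and *small* otherwise. List the large cells as $R_1,\dots,R_K$ in decreasing order of their longest sides, with parents before children. By (3) and (4), $\mathbb EK\le C\ell^m$. Let $\mathcal G_k$ be generated by the cuts and holding variables of the first $k\wedge K$ cells. Then $K$ is a stopping time, and $R_k$ and its birth time are $\mathcal G_{k-1}$-measurable.

If a large cell $R$ is cut in a specified direction, let $z_R$ be the distance of the cut from $F$ and put

$$
Y_R:=v(R)\,g(z_R).
$$

Otherwise put $Y_R:=0$. Given the past, $z_R$ has density at most $2/\Lambda(R)$. Write $Y_k:=Y_{R_k}$ and $\mu_k:=\mathbb E[Y_k\mid\mathcal G_{k-1}]$.

**Proposition 2.6.** *We have*

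$$
D_\ell-\mathbb ED_\ell=\sum_{k\le K}(Y_k-\mu_k)+\mathcal E_\ell,\qquad
\mathbb E\,\mathcal E_\ell^2\le C\big(\ell^m+\ell^{2m-2+3\eta}\big)=o(\nu_\ell^2).
$$

*Proof.* Put

$$
H(R):=v(R)\,u(R,1-\sigma_R),\qquad e(R):=H(R)-v(R)\gamma(J_R).
$$

The increment of the martingale $\mathbb E[D_\ell\mid\mathcal G_k]$ at $R=R_k$ is

$$
\Delta_R=\mathbf 1\{T_R\le1\}+\sum_{R'}H(R')-H(R),
$$

where $R'$ runs over the children of $R$ that meet $F$.

A free cut preserves the cross-section and the total free volume. A specified cut leaves one child meeting $F$, with the same free volume and a new cross-section $J'$. Thus

$$
\Delta_R-Y_R=\mathbf 1\{T_R\le1\}+\sum_{R'}e(R')-e(R)+e'(R),
\tag{12}
$$

where $e'(R):=v(R)\big(\gamma(J')-\gamma(J_R)-g(z_R)\big)$ for a specified cut, and $e'(R):=0$ for a free cut.

The maximal small cells have free volumes summing to $\ell^m$. Given $\mathcal G_K$, their costs are independent. The cost of such a cell $R$ is dominated by a Poisson variable with mean $|R|\le v(R)\le1$. Hence

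$$
\mathbb E\big(D_\ell-\mathbb E[D_\ell\mid\mathcal G_K]\big)^2\le2\ell^m.
$$

These cells also satisfy $|e(R)|\le Cv(R)$, so their values $e(R)^2$ sum to at most $C\ell^m$.

Now $\mathcal E_\ell$ is the sum of $D_\ell-\mathbb E[D_\ell\mid\mathcal G_K]$ and the conditionally centred versions of the terms (12). By orthogonality,

$$
\mathbb E\,\mathcal E_\ell^2\le C\ell^m+C\,\mathbb E\sum_{R\text{ large}}\big(e(R)^2+e'(R)^2\big).
$$

In view of (3), it remains to prove that, for $1\le\lambda\le\ell$,

$$
\mathbb E\sum_{\substack{R\text{ in chain}\\ \text{of scale }\lambda}}\frac{e(R)^2+e'(R)^2}{v(R)}\le C\lambda^{m-2+3\eta}.
\tag{13}
$$

Summing (13) over dyadic $\lambda$ then gives the asserted bound. That bound is $o(\nu_\ell^2)$ because $3\eta<2/(m+1)$.

Write $L:=\log(2+\lambda)$. We treat three contributions to (13).

*The term $e(R)$ when all sides of $R$ are at least $1$.* We have $\sigma_R\le S(\lambda)$. Use Lemma 2.2 to remove the birth time. Then use Lemma 2.3, with the shortest side of $R$ as truncation level, to make the free sides infinite. This gives

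$$
\frac{|e(R)|}{v(R)}\le CL^2\Big(S(\lambda)\wedge1+\frac1{1\vee\underline b}\Big).
$$

By (9) and (10), the squares of the two terms in parentheses have expectations $O(L\lambda^{-2})$. Since $v(R)\le(2\lambda)^m$, inequality (11) gives a contribution of the order in (13).

*The term $e(R)$ when some side of $R$ is less than $1$.* In this case $\underline b<1$. By Lemma 2.2(ii), $|e(R)|\le CL\prod_{j>s}(1+b_j(R))$. Put $V_j:=|I_j(\lambda)|/\lambda\le1$. Since $\lambda V_j\le b_j(R)<2\lambda$,

$$
\frac{e(R)^2}{v(R)}\le CL^2\lambda^m\,\mathbf 1\{\underline b<1\}\prod_{j>s}\Big(1+\frac1{\lambda^2V_j}\Big)
\le CL^2\lambda^m\Big(\mathbf 1\{\underline b<1\}+\lambda^{-2}\prod_{j>s}V_j^{-1}\Big).
$$

Multiply by $N(\lambda)$ and take expectations. Apply (9) and (11) to the first term, and (4) to the second. The result is again of the order in (13).

*The term $e'(R)$.* By Lemma 2.4 and the boundedness of $\gamma$,

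$$
\frac{e'(R)^2}{v(R)}\le C\lambda^m\Big(\mathbf 1\{\underline b<1\}+\varphi\big(z_R\vee a(J_R)\big)^2\Big).
$$

The indicator is treated as before. Given $R$, integration over $z_R$ bounds the expectation of the other term by

$$
C\lambda^{-1}(1+a(J_R))^{2\eta-1}\le C\lambda^{-1}(1+\underline a)^{2\eta-1}.
$$

By (9), $\mathbb E(1+\underline a)^{2\eta-1}\le C\lambda^{2\eta-1}$. Another application of (11) proves (13). $\square$

### 2.5. The limit of the martingale

We first need a law of large numbers for the shapes of the cells of one scale. Let $\mathcal S_\lambda$ be the set of cells of scale $\lambda$ that meet $F$ and are cut in a specified direction. Let $V$ be a product of $m$ independent variables with density $2t$ on $(0,1)$.

**Lemma 2.7.** *Let $\psi$ be bounded and measurable on $[1,2)\times(0,1]$. As $\ell/\lambda\to\infty$,*

$$
M_\lambda(\psi):=\ell^{-m}\sum_{R\in\mathcal S_\lambda}v(R)\,\psi\Big(\frac{\Lambda(R)}\lambda,\frac{v(R)}{\Lambda(R)^m}\Big)\ \longrightarrow\ \bar\psi:=2s\int_1^2\mathbb E\,\psi(t,V)\,\frac{dt}t
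\qquad\text{in }L^1.
$$

*Proof.* Put $\lambda':=\sqrt{\lambda\ell}$, which is eventually at least $2\lambda$. Condition on the set $\mathcal Q$ of maximal cells that meet $F$ and have longest side less than $\lambda'$. Write

$$
M_\lambda(\psi)=\sum_{Q\in\mathcal Q}\frac{v(Q)}{\ell^m}M_Q,
$$

where $M_Q$ is the corresponding sum inside $Q$, normalized by $v(Q)$.

The $M_Q$ are conditionally independent. Each is an average, over the points of $F\cap Q$, of a sum of values of $\psi$ along the cells of scale $\lambda$ containing the point. By Jensen's inequality and Lemma 2.1(iii), their conditional second moments are bounded. The weights sum to one and are at most $(\lambda'/\ell)^m$. Hence the conditional variance of $M_\lambda(\psi)$ tends to zero uniformly.

Suppose all entries of the state $Q$ are at least $2\lambda$. By (3) and Lemma 2.1(i), the conditional mean of $M_Q$ can be computed from the state with all entries infinite. There, each of the $s$ specified chains has lengths of intensity $2\,d\Lambda/\Lambda$. When such a side of length $\Lambda$ is cut, the free volume is distributed as $\Lambda^mV$. So the conditional mean equals $\bar\psi$.

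By (3) and (9), the remaining cells $Q$ have expected total weight $O(\lambda/\lambda')$, which tends to zero. $\square$

We use the following form of the principle of conditioning; see Jakubowski [10]. Let $(X_{\ell,k})$ be an array adapted to filtrations $(\mathcal G_{\ell,k})_k$, and let $K_\ell$ be finite stopping times. If

$$
\prod_{k\le K_\ell}\mathbb E\big[e^{\mathrm i\theta X_{\ell,k}}\mid\mathcal G_{\ell,k-1}\big]\to\zeta
$$

in probability, for a constant $\zeta\ne0$, then $\mathbb E\exp(\mathrm i\theta\sum_{k\le K_\ell}X_{\ell,k})\to\zeta$.

**Proposition 2.8.** *As $\ell\to\infty$, the variable $\nu_\ell^{-1}\sum_{k\le K}(Y_k-\mu_k)$ converges in distribution to $\mathcal N(0,\kappa G)$ if $m=1$, and to the law (2) if $m\ge2$.*

*Proof.* Fix $\theta$. Write $f=f_\theta$ and $\nu=\nu_\ell$, and put

$$
w_k:=\mathbb E[f(Y_k/\nu)\mid\mathcal G_{k-1}].
$$

We first find the limit of $\sum_kw_k$. Set

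$$
\rho:=\nu^{1/m},\qquad \chi:=\ell^m\rho^{-m-1}.
$$

Then $\chi=1$ for $m\ge2$, and $\chi=1/\log\ell$ for $m=1$. For $j\in\mathbb Z$, let $W_j$ be the sum of the $w_k$ over the cells of scale $\lambda=2^j\rho$. Let $W_j^*$ be the corresponding sum of the $|w_k|$.

*Step 1: bounds for each scale.* We have $|f(y)|\le C\min(y^2,|y|)\le C|y|^p$ for $1\le p\le2$. By (3) and the density bound for $z_R$,

$$
\mathbb EW_j^*\le C\ell^m\lambda^{-m-1}(\lambda/\rho)^{mp}\int_0^\infty|g|^p
=C\chi\,2^{j(mp-m-1)}\int_0^\infty|g|^p.
$$

Take $p=2$ for $j\le0$. For $j>0$, take a fixed $p$ with $1/(1-\eta)<p<\alpha$. Then, for some $\varepsilon_0>0$,

$$
\mathbb EW_j^*\le C\chi\begin{cases}2^{j(m-1)},&j\le0,\\ 2^{-\varepsilon_0j},&j>0.\end{cases}
\tag{14}
$$

Only scales $\lambda>1/2$ contain large cells. It follows that $\mathbb E\sum_k|w_k|\le C$ for every $m$.

*Step 2: approximation at each scale.* Let $1\le\lambda\le\ell$ and $R_k=R\in\mathcal S_\lambda$. Let $A^\pm$ be the distances from $F$ to the two ends of the side being cut. Then

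$$
w_k=\frac1{\Lambda(R)}\Big(\int_0^{A^-}+\int_0^{A^+}\Big)f\big(v(R)g(z)/\nu\big)\,dz.
$$

Extending both integrals to infinity turns $W_j$ into $\chi M_\lambda(\psi_j)$, where

$$
\psi_j(t,y):=\frac2{(2^jt)^{m+1}y}\int_0^\infty f\big((2^jt)^m\,y\,g(z)\big)\,dz.
$$

This function is bounded, because $|f(y)|\le Cy^2$ and $g\in L^2$. The same bound on $f$, together with (3), gives

$$
\mathbb E\big|W_j-\chi M_\lambda(\psi_j)\big|\le C\chi\,2^{j(m-1)}\,\mathbb E\Big[N(\lambda)\int_{\underline a}^\infty g^2\Big].
\tag{15}
$$

By (9) and (11), the last expectation tends to zero as $\lambda\to\infty$, uniformly in $\ell\ge\lambda$.

*Step 3: the case $m\ge2$.* For fixed $j$, both $\lambda$ and $\ell/\lambda$ tend to infinity. By (15) and Lemma 2.7, $W_j\to\bar\psi_j$ in $L^1$. The bounds (14) are summable over $j\in\mathbb Z$. Therefore

$$
\sum_kw_k\ \longrightarrow\ 4s\int_0^\infty t^{-m-2}\,\mathbb E\Big[V^{-1}\int_0^\infty f\big(t^mVg(z)\big)\,dz\Big]dt
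\qquad\text{in }L^1.
$$

Substitute $y=t^mV|g(z)|$. The limit becomes

$$
\frac{4s}m\,\mathbb E[V^{1/m}]\int_0^\infty\big(G_+f(y)+G_-f(-y)\big)\frac{dy}{y^{1+\alpha}}.
$$

Since $\mathbb E[V^{1/m}]=(2m/(2m+1))^m$, this is the right side of (2).

*Step 4: the case $m=1$.* Here $G=\int g^2$. We have $|f(y)+\theta^2y^2/2|\le C|y|^3$, and $g$ is bounded. Thus, as $j\to-\infty$, $\psi_j(t,y)$ converges uniformly to $\psi(t,y):=-\theta^2Gy$. For this function,

$$
\bar\psi=-\tfrac{4s}3\,\theta^2G\log2=-\kappa\theta^2G\log2.
$$

Fix a large number $B$. By (14), the scales with $\lambda<B$ or $j>-B$ contribute $O(B/\log\ell)$ in $L^1$.

At each remaining scale, $\ell/\lambda\ge\ell/\rho\to\infty$. By (15) and Lemma 2.7, the $L^1$ distance between $W_j/\chi$ and $\bar\psi$ is at most $\varepsilon_B+o(1)$, uniformly over these scales, where $\varepsilon_B\to0$ as $B\to\infty$. The number of these scales is asymptotic to

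$$
\log_2\rho\sim\frac{\log\ell}{2\log2}.
$$

Letting $\ell\to\infty$ and then $B\to\infty$, we obtain $\sum_kw_k\to-\kappa G\theta^2/2$ in $L^1$.

*Step 5: the characteristic function.* By (6),

$$
\mathbb E\big[|Y_k|\mid\mathcal G_{k-1}\big]\le Cv(R_k)\Lambda(R_k)^{\eta-1}\le C\ell^{m-1+\eta}=o(\nu).
$$

So $\max_k|\mu_k|/\nu$ and $\max_k|w_k|$ tend to zero uniformly. The first inequality and (3) also give

$$
\mathbb E\sum_k\mu_k^2\le C\ell^m\sum_{\lambda=1,2,4,\dots,\ \lambda\le\ell}\lambda^{m-2+2\eta}=o(\nu^2).
$$

Finally,

$$
\mathbb E\big[e^{\mathrm i\theta(Y_k-\mu_k)/\nu}\mid\mathcal G_{k-1}\big]
=e^{-\mathrm i\theta\mu_k/\nu}\big(1+\mathrm i\theta\mu_k/\nu+w_k\big)
=\exp\big(w_k+O(\mu_k^2/\nu^2+|w_k|^2)\big).
$$

Since $\mathbb E\sum_k|w_k|\le C$, the error terms sum to zero in probability as $\ell\to\infty$. Steps 3 and 4 and the principle of conditioning complete the proof. $\square$

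### 2.6. Proofs of the main results

Let $(\pi_t)_{t\ge0}$ be a Poisson process of rate one, independent of the data. Put $\widetilde C(t):=C_{\pi_t}(x)$, with $C_0(x):=0$. Then $\widetilde C$ is nondecreasing, and $\widetilde C(t)$ has the law of $D_\ell$ for $\ell=t^{1/d}$.

*Proof of Theorem 1.1.* We showed $0<c<\infty$ in Section 2.2.

The increment $\mathbb EC_{n+1}(x)-\mathbb EC_n(x)$ is the expected total volume of the external cells that meet the flat. This volume is nonincreasing in $n$, so $n\mapsto\mathbb EC_n(x)$ is concave. Hence

$$
\mathbb EC_n(x)\ \ge\ \mathbb E\widetilde C(n)\ \ge\ \mathbb E\big[1\wedge(\pi_n/n)\big]\,\mathbb EC_n(x)\ \ge\ (1-n^{-1/2})\,\mathbb EC_n(x).
$$

Since $m/d-1/2\le(m-1)/d$, the expansion of the mean follows from (8).

By (3) and $g\in L^2$, the cells of scale $\lambda$ contribute at most $C\ell^m\lambda^{m-1}$ to $\mathbb E\sum_kY_k^2$. Together with Proposition 2.6, this gives

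$$
\operatorname{Var}D_\ell\le C\ell^{2m-1}\log\ell.
$$

Chebyshev's inequality and the Borel–Cantelli lemma yield $\widetilde C(t)/t^{m/d}\to c$ almost surely along $t=k^{2d}$, $k\in\mathbb N$. By monotonicity the convergence holds as $t\to\infty$. Evaluate $\widetilde C$ at the $n$th jump time of $\pi$, which is almost surely asymptotic to $n$, to obtain the claim for $C_n(x)$. $\square$

*Proof of Theorem 1.2.* By (6) and Lemma 2.5, $0<G<\infty$. The error in (8) is $o(\nu_\ell)$. Thus Propositions 2.6 and 2.8 show that $(D_\ell-c\ell^m)/\nu_\ell$ converges to the law stated in Proposition 2.8.

Put $t_\pm:=n\pm\sqrt n\log n$. With probability tending to one,

$$
\widetilde C(t_-)\le C_n(x)\le\widetilde C(t_+).
$$

With $\ell=n^{1/d}$,

$$
t_\pm^{m/d}-n^{m/d}=O(\ell^{m-1}\log\ell)=o(\nu_\ell).
$$

The normalizing constants at $t_\pm$ are also asymptotic to $\nu_\ell$. After subtracting $c\,n^{m/d}$ and dividing by $\nu_\ell$, both bounds therefore have the same limit law, and so does $C_n(x)$.

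For $m\ge2$, we have $\nu_\ell=n^{m^2/(d(m+1))}$, which gives (ii). For $m=1$, we have $\nu_\ell=n^{1/(2d)}\sqrt{(\log n)/d}$, which gives (i). $\square$

*Proof of Corollary 1.3.* The limit laws in Theorem 1.2 do not depend on $x$. Condition on $X$ and apply dominated convergence to the characteristic functions.

For the mean, Lemma 2.2(ii) for cubes and the concavity inequality above give $\mathbb EC_n(x)\le Cn^{m/d}$, with a constant independent of $x$. Theorem 1.1 and dominated convergence finish the proof. $\square$

## References

[1] J. L. Bentley, Multidimensional binary search trees used for associative searching, *Comm. ACM* **18** (1975), 509–517.

[2] J. Bertoin, *Random Fragmentation and Coagulation Processes*, Cambridge University Press, 2006.

[3] N. Broutin, R. Neininger and H. Sulzbach, A limit process for partial match queries in random quadtrees and 2-d trees, *Ann. Appl. Probab.* **23** (2013), 2560–2603.

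[4] H.-H. Chern and H.-K. Hwang, Partial match queries in random $k$-d trees, *SIAM J. Comput.* **35** (2006), 1440–1466.

[5] N. Curien and A. Joseph, Partial match queries in two-dimensional quadtrees: a probabilistic approach, *Adv. in Appl. Probab.* **43** (2011), 178–194.

[6] L. Devroye, J. Jabbour and C. Zamora-Cura, Squarish $k$-d trees, *SIAM J. Comput.* **30** (2000), 1678–1700.

[7] A. Duch and G. Lau, Partial match queries in relaxed $K$-dt trees, *Proceedings of ANALCO 2017*, SIAM, 2017.

[8] A. Duch, G. Lau and C. Martínez, On the cost of fixed partial match queries in $K$-d trees, *Algorithmica* **75** (2016), 684–723.

[9] P. Flajolet and C. Puech, Partial match retrieval of multidimensional data, *J. ACM* **33** (1986), 371–407.

[10] A. Jakubowski, Principle of conditioning in limit theorems for sums of random variables, *Ann. Probab.* **14** (1986), 902–915.
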